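\documentclass[12pt]{amsart}

\usepackage{latexsym,amsmath,amssymb,amsthm,amsfonts}

\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\x}{{\boldsymbol{x}}}
\newcommand{\y}{{\boldsymbol{y}}}
\newcommand{\zero}{{\boldsymbol{0}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Rad}{{\mathcal{R}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\LP}{{\mathcal{L}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\vol}{vol}

\title[Sign preserving approximation with the Gaussian weight]{Sign preserving polynomial approximation in $\R^d$ with the Gaussian weight and linear programming bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the Cohn--Elkies linear programming bound for sphere packing in $\R^d$ and the two sign uncertainty constants of Bourgain--Clozel--Kahane and Cohn--Gon\c{c}alves are reached in the limit by functions $q(|\x|^2)e^{-\pi|\x|^2}$, where $q$ is a polynomial. The convergence is uniform in the dimension: degree $C(\eps)d$ gives the optimal radius up to the factor $1+\eps$ for every $d\ge1$. For sphere packing, a degree of order $d$ is also necessary. In particular, the sign uncertainty constants can be computed in the Schwartz class in all dimensions.
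\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with weighted polynomial approximation under sign constraints imposed on a function and on its Fourier transform at the same time. Put $\wh f(\y):=\int_{\R^d}f(\x)e^{-2\pi i\x\cdot\y}\,d\x$, and let $\Rad$ be the class of continuous radial functions $f:\R^d\to\R$ such that $f,\wh f\in L_1(\R^d)$. Cohn and Elkies~\cite{CE} proved that if
\begin{equation}\label{lp}
f(\zero)=\wh f(\zero)>0,\qquad \wh f\ge0\ \text{ on }\R^d,\qquad f(\x)\le0\ \text{ for }|\x|\ge r,
\end{equation}
then the density of any sphere packing in $\R^d$ is at most the volume of a ball of radius $r/2$ (see~\cite{CK} for this class of functions). Let $\LP(d)$ be the infimum of all $r$ for which~\eqref{lp} has a solution $f\in\Rad$. The resulting linear programming bound is sharp for $d=8$ and $d=24$, by~\cite{Via} and~\cite{CKMRV}.

A closely related problem is the sign uncertainty principle. For $s\in\{+1,-1\}$, let $\A_s(d)$ be the infimum of all $r$ for which there is $f\in\Rad$ with
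\begin{equation}\label{su}
f\not\equiv0,\qquad \wh f=sf,\qquad sf(\zero)\le0,\qquad f(\x)\ge0\ \text{ for }|\x|\ge r.
\end{equation}
The case $s=+1$ was introduced by Bourgain, Clozel and Kahane~\cite{BCK}, and the case $s=-1$ by Cohn and Gon\c{c}alves~\cite{CG}. The original definitions allow more general functions, and are reduced in these papers to radial eigenfunctions by dilation and averaging.

The three constants are known in very few dimensions. Beginning with~\cite{CE}, the standard way to estimate them has been to optimize over the space
\[
\G_N:=\{q(|\x|^2)e^{-\pi|\x|^2}:\ q\text{ is a real polynomial of degree}\le N\},
\]
which is invariant under the Fourier transform. We write $\LP_N(d)$ for the infimum of $r$ in~\eqref{lp} over $f\in\G_N$, and $\A_{s,N}(d)$ for the infimum of $r$ in~\eqref{su} over $f\in\G_N$ with $f(\zero)=0$. For $s=-1$, this is also the spinless modular bootstrap for free bosons with finitely many derivatives, see~\cite{HMR} and~\cite{ACHLT}.

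Two questions about this method arise. The first is whether $\LP_N(d)\to\LP(d)$ and $\A_{s,N}(d)\to\A_s(d)$ as $N\to\infty$. This has been expected on numerical grounds (see~\cite{CG}, \cite{ACHLT} and~\cite{CDG}), but we know of no proof. Density of $\bigcup_N\G_N$ in the radial Schwartz space does not settle it, since an arbitrarily small error can violate a sign condition at infinity. The closest earlier results replace $\Rad$ by the Schwartz class. This was done for $\LP(d)$ by Cohn, de Laat and Salmon~\cite{CLS}. For $\A_{+1}(d)$, the two classes were compared up to a constant factor in~\cite{BCK}, and Gon\c{c}alves, Oliveira e Silva and Ramos~\cite{GOR} proved that they give the same value when $d=1$.

The second question is how fast $N$ has to grow with $d$. Cohn, Dong and Gon\c{c}alves~\cite{CDG} showed that
\begin{equation}\label{cdg}
\A_{s,N}(d)\sim\sqrt{d/(2\pi)},\quad d\to\infty,\qquad\text{if }\ 3\le N=o(d),
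\end{equation}
so that sublinear degrees are asymptotically no better than degree three.

Our main result answers both questions.

\begin{theorem}\label{thm1}
For every $\eps>0$ there is a constant $C(\eps)$, depending only on $\eps$, such that for all $d\ge1$, $N\ge C(\eps)d$ and $s\in\{+1,-1\}$,
\[
\LP(d)\le\LP_N(d)\le(1+\eps)\LP(d)
\quad\text{and}\quad
\A_s(d)\le\A_{s,N}(d)\le(1+\eps)\A_s(d).
\]
\end{theorem}

In particular, $\A_s(d)$ does not change if $\Rad$ is replaced by the Schwartz class, for either sign and any $d$.

The linear order of the degree cannot be lowered for $\LP$ and $\A_{-1}$. Indeed, if $f$ satisfies~\eqref{lp}, then $\wh f-f$ vanishes at the origin and satisfies~\eqref{su} with $s=-1$. (It is not identically zero, as otherwise $f$ and $\wh f$ would both have compact support.) Hence $\A_{-1}\le\LP$ and $\A_{-1,N}\le\LP_N$. Cohn and Zhao~\cite{CZ} showed that the linear programming bound is at least as strong as the Kabatiansky--Levenshtein bound $2^{-(0.599+o(1))d}$, which gives $\LP(d)\le(0.32+o(1))\sqrt d$. Since $1/\sqrt{2\pi}>0.398$, it follows from~\eqref{cdg} that no degree $o(d)$ suffices when $\eps\le1/5$.

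On the other hand, by Theorem~\ref{thm1}, every exponential rate below that of the linear programming bound is certified by polynomials of degree $O(d)$. This does not require knowing the rate. The asymptotics $\A_{-1}(d)\sim\sqrt d/\pi$ was conjectured in~\cite{ACHLT}, and a proof, covering all three constants, was announced in~\cite{OAI}; we make no use of it.

When there is a rapidly decreasing extremal function, the convergence is much faster.

\begin{theorem}\label{thm2}
Suppose that~\eqref{lp} holds with $r=\LP(d)$ for a radial Schwartz function, as is the case for $d=8$ and $d=24$. Then $\LP_N(d)-\LP(d)=O(N^{-J})$, $N\to\infty$, for every $J>0$.
\end{theorem}

The proofs rest on an idea of Maizlish and Prymak~\cite{MP}, who, following Shvedov~\cite{Shv}, used it for convex approximation with Freud weights. They first construct a polynomial having the required shape on a large ball. Then they add a multiple of $|\x|^{2n}$ which is negligible in the weighted norm, but dominates outside the ball by Chebyshev's growth estimate. In our setting a monomial is not suitable, because the Fourier transform of $|\x|^{2n}e^{-\pi|\x|^2}$ oscillates on a large region. The main new ingredient is a dominating term which is an eigenfunction of the Fourier transform, and so corrects both signs at once.

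Our proof gives $C(\eps)=O(\eps^{-64})$ for $\A_s$ and $C(\eps)=\exp(O(\eps^{-1}\log^2(1/\eps)))$ for $\LP$ as $\eps\to0$. These bounds are surely far from optimal, and it would be interesting to find the true dependence on $\eps$. We also note that Theorem~\ref{thm1} is about the optimum over $\G_N$. It does not address the convergence of the particular polynomials with prescribed double roots studied in~\cite{CM}.

Section~2 contains the construction of the dominating term, the sign preserving approximation lemma, and two regularization lemmas. Section~3 opens with an outline of the argument, followed by the proofs of both theorems.

\section{Auxiliary lemmas}

Let $B(r):=\{\x\in\R^d:|\x|\le r\}$, and let $\|\cdot\|_p$ be the norm of $L_p(\R^d)$. The size of a function outside a ball will be measured by
\[
\tau_R(F):=\|F\|_{L_\infty(\R^d\setminus B(R))}+\|F\|_{L_1(\R^d\setminus B(R))}.
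\]
The letter $C$ stands for absolute constants and $C_\eps$ for constants depending only on $\eps$; their values may change from line to line. Except in the proof of Theorem~\ref{thm2}, \emph{no constant or threshold depends on $d$}. Integrating a Gaussian, we see that $\vol B(r)\le t^{-d/2}e^{\pi tr^2}$ for any $t>0$, so
\begin{equation}\label{vol}
\vol B(r)\le e^{\pi r^2}\qquad\text{and}\qquad \vol B(r)\le(2\pi er^2/d)^{d/2}.
\end{equation}

Throughout, $u:=2\pi|\x|^2$ and $\psi_k(\x):=L_k^{(d/2-1)}(u)e^{-u/2}$, where $L_k^{(\alpha)}$ are the Laguerre polynomials. The functions $\psi_0,\dots,\psi_N$ form a basis of $\G_N$. We need the following classical facts; the last one follows by taking the Fourier transform of~\eqref{gen}.

\begin{lemma}[\cite{Sze}, Section~5.1, Laguerre functions]\label{lag}
For $|z|<1$,
\begin{equation}\label{gen}
\sum_{k=0}^\infty z^k\psi_k(\x)=(1-z)^{-d/2}\exp\Big(-\frac u2\cdot\frac{1+z}{1-z}\Big).
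\end{equation}
The polynomials $a_k:=(-1)^kL_k^{(d/2-1)}(u)$ satisfy $a_{-1}=0$, $a_0=1$ and
\begin{equation}\label{rec}
(k+1)a_{k+1}=(u-2k-d/2)a_k-(k-1+d/2)a_{k-1},\quad k\ge0.
\end{equation}
Moreover, $\wh{\psi_k}=(-1)^k\psi_k$.
\end{lemma}

The next estimates are known from~\cite{BCK} and~\cite{CG}. We include the short proof to fix the constants.

\begin{lemma}[Order of the radii]\label{radii}
If $f\in\Rad$ satisfies~\eqref{lp} or~\eqref{su}, then $r\ge\sqrt d/9$. Also, $\LP(d)<2\sqrt d$ and $\A_s(d)<2\sqrt d$.
\end{lemma}
\begin{proof}
Under~\eqref{lp}, $|f|\le f(\zero)$, so $\wh f(\zero)\le f(\zero)\vol B(r)$ and $\vol B(r)\ge1$. Under~\eqref{su}, $\int f\le0$ and $|f|\le\|f\|_1$. The negative part of $f$ is supported in $B(r)$ and has integral at least $\|f\|_1/2$, so $\vol B(r)\ge1/2$. In both cases~\eqref{vol} gives $r^2\ge d/(8\pi e)>d/81$.

The function $(2d-u)e^{-u/2}$ has the Fourier transform $(d+u)e^{-u/2}$. Dilating it by $2^{1/d}$, we get $\A_{-1}(d)\le\LP(d)\le2\sqrt{d/\pi}$. Finally, $u(u-d-2)e^{-u/2}$ is a combination of $\psi_0$ and $\psi_2$, whence $\A_{+1}(d)\le\sqrt{(d+2)/(2\pi)}$.
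\end{proof}

We now construct the replacement for the monomial of~\cite{MP}. It is a partial sum of the Laguerre expansion of a wide Gaussian plus $s$ times its Fourier transform.

\begin{lemma}[Dominating eigenfunction]\label{dom}
Let $\mu$ be a sufficiently large integer, $M:=\mu d$, $N:=\mu^4d$ and $s\in\{+1,-1\}$. There exists $h\in\G_N$ such that $\wh h=sh$, $sh(\zero)>0$, $\|h\|_\infty\le(C\mu)^{d/2}$, and for every $Q\in\G_M$ with $\|Q\|_\infty\le e^M$,
\begin{equation}\label{eqdom}
h(\x)>\min\{1,|Q(\x)|\},\quad |\x|\ge\sqrt d/9.
\end{equation}
\end{lemma}
\begin{proof}
Put $\theta:=1/\mu$ and $b:=(1-\theta)/(1+\theta)$. By~\eqref{gen} with $z=\pm b$,
\[
H(\x):=e^{-\theta u/2}+s\theta^{-d/2}e^{-u/(2\theta)}
=2(1+b)^{d/2}\sum_{k:\,(-1)^k=s}b^ka_ke^{-u/2}.
\]
Let $H_N$ be the sum of the terms with $k\le N$, and set $h:=4e^{20d}H_N$. Then $h\in\G_N$ and $\wh h=sh$.

Cauchy's inequality applied to~\eqref{gen} gives $|\psi_k|\le\rho^{-k}(1-\rho)^{-d/2}$ for $0<\rho<1$. We take $\rho:=e^{-\theta^3/3}$, so that $1-\rho\ge\theta^3/4$. Since $b\le e^{-2\theta-2\theta^3/3}$ and $\theta^3N=\mu d$, we obtain for large $\mu$
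\begin{equation}\label{trunc}
\begin{aligned}
\|H-H_N\|_\infty&\le2(8\mu^3)^{d/2}\sum_{k>N}e^{-(2\theta+\theta^3/3)k}\\
&\le\mu(8\mu^3)^{d/2}e^{-\mu d/3}e^{-2\theta N}\le\tfrac14e^{-\theta(4N+d)/2}.
\end{aligned}
\end{equation}
In particular, $sH_N(\zero)\ge\mu^{d/2}-5/4>0$ and $\|H_N\|_\infty\le3\mu^{d/2}$. It remains to prove~\eqref{eqdom}.

Write $Q=q(u)e^{-u/2}$. On $[0,M]$ we have $|q|\le e^{3M/2}$, so comparison with the Chebyshev polynomial of this interval yields
\begin{equation}\label{cheb}
|q(u)|\le e^{3M/2}(4u/M)^M\le(18u/M)^M,\quad u\ge M.
\end{equation}
Hence $|Q|\le e^{-u/4}$ for $u\ge40M$. As $\theta u/2\le20d$ for $u\le40M$, it follows that
\begin{equation}\label{minQ}
\min\{1,|Q(\x)|\}\le e^{20d}e^{-\theta u/2},\quad\x\in\R^d.
\end{equation}

Suppose first that $|\x|\ge\sqrt d/9$ and $u\le4N+d$. The ratio of the second Gaussian term in $H$ to the first one is, in absolute value, at most $(\mu^{1/2}e^{-\pi(\mu-1)/81})^d\le1/4$. Together with~\eqref{trunc}, this gives $H_N(\x)\ge\frac12e^{-\theta u/2}$, and~\eqref{eqdom} follows from~\eqref{minQ}.

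Suppose now that $u\ge4N+d$. By~\eqref{rec} and induction on $k$,
\[
(k+1)a_{k+1}\ge(u-3k-d)a_k\ge(k+1)a_k>0,\quad0\le k<N.
\]
So all terms of $H_N(\x)$ are positive. Choose $\ell\in\{2M,2M+1\}$ with $(-1)^\ell=s$. For $k<\ell$ we have $u-3k-d\ge u/2$, and thus $a_\ell\ge(u/2)^\ell/\ell!\ge(u/(2\ell))^\ell$. Using $b\ge1/2$, $\ell\le3M$ and $u/M\ge4\mu^3$, we get
\[
h(\x)e^{u/2}\ge b^\ell a_\ell\ge\Big(\frac u{12M}\Big)^{2M}>\Big(\frac{18u}M\Big)^M.
\]
By~\eqref{cheb}, $h(\x)>|Q(\x)|$.
\end{proof}

The approximant to be corrected will be built from the cutoff functions
\[
w_n(y):=e^{-y}\sum_{j=0}^n\frac{y^j}{j!},\quad y\ge0.
\]
Since $w_n'(y)=-e^{-y}y^n/n!$, and $y^j\le\rho^{-n}(\rho y)^j$ for $j\le n$ and $0<\rho<1$, we have
\begin{equation}\label{wn}
0\le1-w_n(y)\le\min\Big\{1,\Big(\frac{ey}{n+1}\Big)^{n+1}\Big\},\qquad w_n(y)\le\rho^{-n}e^{-(1-\rho)y}.
\end{equation}

\begin{lemma}[Unconstrained approximation]\label{unc}
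Let $\lambda$ be a sufficiently large integer and $R:=\sqrt{\lambda d}$. Suppose that $F\in\Rad$, $\eta>0$, $\tau_R(F)\le\eta$ and $\tau_R(\wh F)\le\eta$. Then
\begin{equation}\label{up}
\max\{\|F\|_\infty,\|\wh F\|_\infty\}\le3e^{2\pi\lambda d}\eta,
\end{equation}
and there exists $Q\in\G_{2\lambda^2d}$ such that
\[
\max\{\|F-Q\|_\infty,\|\wh F-\wh Q\|_\infty\}\le(5\lambda)^d\eta.
\]
\end{lemma}
\begin{proof}
Define $F_R(\x):=\int_{B(R)}\wh F(\y)\cos(2\pi\x\cdot\y)\,d\y$. Then $\|F-F_R\|_\infty\le\eta$, and so $|F_R(\x)|\le2\eta$ for $|\x|\ge R$.

To prove~\eqref{up}, we use the classical majorant of Akhiezer and Levin. The entire function $\varphi(z):=F_R(z,0,\dots,0)$ satisfies $|\varphi(z)|\le\|\wh F\|_1e^{2\pi R|\operatorname{Im}z|}$. In the plane cut along the real rays $|z|\ge R$, the principal branch of the root satisfies $\operatorname{Re}\sqrt{R^2-z^2}\ge|\operatorname{Im}z|$. Therefore the subharmonic function
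\[
\log|\varphi(z)|-2\pi R\operatorname{Re}\sqrt{R^2-z^2}
\]
is bounded above there, and it is at most $\log(2\eta)$ on the cuts. By the Phragm\'en--Lindel\"of principle, it is at most $\log(2\eta)$ everywhere. As $F_R$ is radial, $\|F_R\|_\infty\le2e^{2\pi R^2}\eta$. This proves~\eqref{up} for $F$, and the same argument applies to $\wh F$. By~\eqref{vol}, we also have
\begin{equation}\label{up1}
\max\{\|F\|_1,\|\wh F\|_1\}\le4e^{3\pi\lambda d}\eta.
\end{equation}

Put $n:=\lambda^2d$ and $w(\x):=w_n(\pi|\x|^2)\in\G_n$. Let $p$ be obtained from $F_R$ by replacing the cosine with its Taylor polynomial of degree $2n-2$. Then $p$ is a polynomial in $|\x|^2$ of degree less than $n$, so $Q:=wp\in\G_{2n}$, and
\[
F-Q=(1-w)F+w(F-F_R)+w(F_R-p).
\]
We estimate the three terms in $L_1$ and in $L_\infty$.

By~\eqref{wn}, $1-w\le(\pi e/\lambda)^n$ on $B(R)$. In view of~\eqref{up} and~\eqref{up1}, both norms of the first term are at most $2\eta$ for large $\lambda$.

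Next, \eqref{wn} with $\rho=1-\lambda^{-2}$ gives $\|w\|_1\le(4\lambda)^d$. So both norms of the second term are at most $(4\lambda)^d\eta$.

For the third term, let $y:=\pi|\x|^2$. We use the inequalities $w_n(y)\le2^ne^{-y/2}$, $y^n\le4^nn!\,e^{y/4}$ and $(2n)!\ge(n!)^2$ to get
\[
|w(F_R-p)|\le w_n(y)\|\wh F\|_1\frac{(4\pi R^2y)^n}{(2n)!}\le\|\wh F\|_1\Big(\frac{32\pi e}\lambda\Big)^ne^{-y/4}.
\]
By~\eqref{up1}, both norms of this term are at most $\eta$ for large $\lambda$.

Altogether, $\|F-Q\|_\infty$ and $\|F-Q\|_1$ do not exceed $(3+(4\lambda)^d)\eta\le(5\lambda)^d\eta$. Since $\|\wh F-\wh Q\|_\infty\le\|F-Q\|_1$, the lemma follows.
\end{proof}

Combining the last two lemmas, we can turn approximate sign conditions into exact ones.

\begin{lemma}[Sign preserving approximation]\label{main}
Let $\lambda$, $R$, $F$ and $\eta$ be as in Lemma~\ref{unc}, $N:=16\lambda^8d$, $s\in\{+1,-1\}$ and $r\ge\sqrt d/9$. Suppose that $F(\x)\ge-\eta$ and $s\wh F(\x)\ge-\eta$ for $|\x|\ge r$. Then there exists $P\in\G_N$ such that
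\[
P(\x)>0\quad\text{and}\quad s\wh P(\x)>0,\qquad|\x|\ge r,
\]
and
\[
\max\{\|F-P\|_\infty,\|\wh F-\wh P\|_\infty\}\le\lambda^{3d}\eta.
\]
\end{lemma}
\begin{proof}
Take $Q$ from Lemma~\ref{unc} and $h$ from Lemma~\ref{dom} with $\mu:=2\lambda^2$. Set $\eta_1:=(6\lambda)^d\eta$ and
\[
P:=Q+\eta_1h,\qquad\text{so that}\qquad s\wh P=s\wh Q+\eta_1h.
\]
The functions $Q/\eta_1$ and $s\wh Q/\eta_1$ belong to $\G_{\mu d}$ and are at least $-1$ for $|\x|\ge r$. By~\eqref{up}, their uniform norms are at most $3e^{2\pi\lambda d}+1\le e^{\mu d}$. Hence~\eqref{eqdom} shows that $h$ exceeds their negative parts for $|\x|\ge r$, which proves the sign conditions. The two errors are at most $\eta_1(1+\|h\|_\infty)\le(C\lambda^2)^d\eta\le\lambda^{3d}\eta$.
\end{proof}

Before Lemma~\ref{main} can be applied, a nearly extremal function has to be given small tails. Multiplication and convolution are the usual tools for this, see~\cite{BCK} and~\cite{CLS}. What we need in addition is to control their effect uniformly in $d$. For problem~\eqref{lp}, this is done by the next lemma.

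\begin{lemma}[Multiplication by a Gaussian]\label{gauss}
For every $\eps\in(0,1)$ there is $\sigma_0(\eps)>0$ with the following property. If $f\in\Rad$, $\wh f\ge0$, $f(\zero)\le\wh f(\zero)=1$ and $f(\x)\le0$ for $|\x|\ge3\sqrt d$, then $\int\max\{f,0\}\le13^d$ and
\[
\int_{\R^d}f(\x)e^{-\pi\sigma|\x|^2}\,d\x\ge e^{-\eps d},\quad0<\sigma\le\sigma_0(\eps).
\]
\end{lemma}
\begin{proof}
The first claim follows from $|f|\le1$ and~\eqref{vol}. Put
\[
\rho:=\frac\eps{16},\qquad\beta:=\frac\eps{4\log(1/\rho)},\qquad n:=\lfloor\beta d\rfloor,\qquad\sigma':=\frac\sigma{1+\rho},
\]
and $I:=\int f(\x)w_n(\pi\sigma'|\x|^2)\,d\x$. As $f\le0$ outside $B(3\sqrt d)$ and $n+1\ge\beta d$, the first estimate in~\eqref{wn} gives
\[
I\ge1-13^d(9\pi e\sigma/\beta)^{\beta d}\ge1-\eps/4\ge e^{-\eps d/2},
\]
provided that $\sigma$ is small in terms of $\eps$.

For $\operatorname{Re}\omega>0$, let
\[
\Theta(\omega):=\int_{\R^d}f(\x)e^{-\pi\omega|\x|^2}\,d\x=\omega^{-d/2}\int_{\R^d}\wh f(\y)e^{-\pi|\y|^2/\omega}\,d\y.
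\]
Since $\sum_{j\ge0}z^jw_j(y)=e^{-(1-z)y}/(1-z)$, the number $I$ is the coefficient of $z^n$ in $\Theta(\sigma'(1-z))/(1-z)$. On the circle $|z|=\rho$ we have $\operatorname{Re}\frac1{1-z}\ge\frac1{1+\rho}$. So $\wh f\ge0$ implies
\[
|\Theta(\sigma'(1-z))|\le\Big(\frac{1+\rho}{1-\rho}\Big)^{d/2}\Theta(\sigma).
\]
By Cauchy's inequality, $I\le\rho^{-n}e^{4\rho d}\Theta(\sigma)\le e^{\eps d/2}\Theta(\sigma)$. Comparing the two bounds for $I$ completes the proof.
\end{proof}

For problem~\eqref{su} we average over dilations instead, which leaves the value at the origin unchanged.

\begin{lemma}[Averaging over dilations]\label{dil}
For $\eps\in(0,1)$ there is a smooth even function $\kappa\ge0$, supported in $[-\eps,\eps]$, such that the operator
\[
Sg(\x):=\int_\R\kappa(v)e^{vd/2}g(e^v\x)\,dv
\]
satisfies $Sg(\zero)=g(\zero)$ and $\wh{Sg}=S\wh g$ for $g\in L_1(\R^d)$. Moreover, if $t\in L_1(\R^d)$ is radial and vanishes on $B(R_0)$, then $St$ is smooth and
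\begin{equation}\label{leak}
|\wh{St}(\y)|\le\Big(\frac{Cd}{\eps R_0|\y|}\Big)^{8d}\|t\|_1,\quad\y\ne\zero.
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa_0$ be a smooth even probability density supported in $[-\frac\eps{8d},\frac\eps{8d}]$ with $\|\kappa_0'\|_{L_1(\R)}\le Cd/\eps$. Let $\kappa$ be the convolution of $8d$ copies of $\kappa_0$, divided by the constant which makes $\int\kappa(v)e^{vd/2}\,dv=1$. This constant is at least $1$, by evenness. The first identity is now clear, and the second one holds because $\kappa$ is even.

The function $St$ vanishes for $|\x|<R_0/e$. It is smooth, being a convolution with a smooth kernel in the variable $\log|\x|$. With $E:=\x\cdot\nabla$, on radial functions we have
\[
\Delta^{4d}=|\x|^{-8d}\prod_{j=0}^{4d-1}(E-2j)(E+d-2-2j).
\]
Integration by parts shows that applying $E$ to $St$ amounts to replacing $\kappa$ with $-\kappa'-(d/2)\kappa$. So each of the $8d$ factors above acts on $\kappa$ as $-\frac{d}{dv}+c$ with $|c|\le9d$. Letting each factor act on its own copy of $\kappa_0$, we obtain a kernel supported in $[-\eps,\eps]$ with $L_1$-norm at most $(Cd/\eps)^{8d}$. Therefore
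\[
\|\Delta^{4d}St\|_1\le(e/R_0)^{8d}(Cd/\eps)^{8d}e^{d/2}\|t\|_1.
\]
Since $(2\pi|\y|)^{8d}|\wh{St}(\y)|\le\|\Delta^{4d}St\|_1$, we get~\eqref{leak}.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

We first describe the plan. Starting from a nearly extremal $f$, we construct a function $F$ whose radius is only slightly larger. Its tails outside $B(\sqrt{\lambda d})$, and the amounts by which it violates the sign conditions, are bounded by some $\eta$. Lemma~\ref{main} restores the sign conditions outside a ball at the price of an error $\lambda^{3d}\eta$. Thus the remaining conditions must hold for $F$ with a margin exceeding this error.

For~\eqref{lp}, the margin comes from a small dilation, and the tails are removed by Gaussians. For~\eqref{su}, a dilation gives no margin, since $f(\zero)$ may be zero. Here we cut off the tail of $f$, which is nonnegative and has some mass $m>0$. This creates a margin $m$ at the origin, while after averaging over dilations the damage is only $(C_\eps\lambda^{-4})^dm$. Both quantities are proportional to $m$, so no lower bound on $m$ is needed. In either case $\lambda$ depends only on $\eps$, and the degree $16\lambda^8d$ is linear in $d$.

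\begin{proof}[Proof of Theorem~\ref{thm1}.]
The lower bounds are trivial, and $\LP_N(d)$ and $\A_{s,N}(d)$ do not increase with $N$. Fix $\eps\in(0,1/10]$. It is enough to prove that
\[
\LP_N(d)\le e^{5\eps}\LP(d)\quad\text{and}\quad\A_{s,N}(d)\le e^{2\eps}\A_s(d),\qquad N:=16\lambda^8d,
\]
for an integer $\lambda$ which is sufficiently large in terms of $\eps$. As before, $R:=\sqrt{\lambda d}$.

\smallskip
\emph{The linear programming bound.} By Lemma~\ref{radii}, there is $f_0\in\Rad$ satisfying~\eqref{lp} with $\sqrt d/9\le r\le\min\{2\sqrt d,e^\eps\LP(d)\}$. Put $r_1:=e^{3\eps}r$ and $r_2:=e^{4\eps}r$, and note that $r_2\le3\sqrt d$. Let $f$ be the multiple of $f_0(e^{-3\eps}\x)$ with $\wh f(\zero)=1$. Then
\[
\wh f\ge0,\qquad|f|\le f(\zero)=e^{-3\eps d},\qquad f(\x)\le0\ \text{ for }|\x|\ge r_1.
\]
By Lemma~\ref{gauss}, the positive part of $f$ has integral at most $13^d$. Since $\int f>0$, we get $|\wh f|\le\|f\|_1\le2\cdot13^d$.

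Set $\sigma:=\lambda^{-1/2}$, $g(\x):=e^{-\pi\sigma|\x|^2}$ and $\zeta:=\eps e^{-3\eps d}\sigma^{d/2}$. The function $\wh g(\x)=\sigma^{-d/2}e^{-\pi|\x|^2/\sigma}$ is a probability density. For $j\in\{0,1\}$ define
\[
F_j:=j\,(fg)*\wh g+\zeta\wh g,\qquad\text{so that}\qquad\wh{F_j}=(j\,\wh f*\wh g+\zeta)g\ge\zeta g.
\]
We have $g*\wh g\le e^{-\pi\sigma|\x|^2/2}$. Hence $|F_j|$ and $|\wh{F_j}|$ are at most $C^de^{-\pi\sigma|\x|^2/2}$, and
\[
\max\{\tau_R(F_j),\tau_R(\wh{F_j})\}\le(C\lambda^{1/4})^de^{-\pi\sqrt\lambda\,d/4}.
\]
The positive part of $fg$ is supported in $B(r_1)$, and $r_2-r_1\ge\eps\sqrt d/9$. Therefore
\[
F_j(\x)\le(13^d+1)\lambda^{d/4}e^{-\pi\eps^2\sqrt\lambda\,d/81},\quad|\x|\ge r_2.
\]
For large $\lambda$, both right-hand sides are at most $\eta:=e^{-\lambda^{1/4}d}$, and the number $\eta':=\lambda^{3d}\eta$ satisfies
\begin{equation}\label{margin}
2\eta'<\zeta e^{-9\pi d}.
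\end{equation}

We apply Lemma~\ref{main} to $-F_j$ with $s=-1$ and radius $r_2$, and change the sign of the resulting function. This gives $P_j\in\G_N$ such that $P_j<0$ and $\wh{P_j}>0$ for $|\x|\ge r_2$, and
\[
\max\{\|F_j-P_j\|_\infty,\|\wh{F_j}-\wh{P_j}\|_\infty\}\le\eta'.
\]
On $B(r_2)$ we have $\wh{F_j}\ge\zeta e^{-9\pi d}$. By~\eqref{margin}, $\wh{P_j}>0$ on the whole of $\R^d$.

It remains to arrange the normalization at the origin. We have $F_1(\zero)\le(1+\eps)e^{-3\eps d}\le e^{-2\eps d}$. If $\lambda$ is so large that $\sigma\le\sigma_0(\eps)$, then Lemma~\ref{gauss} gives $\wh{F_1}(\zero)\ge\int fg\ge e^{-\eps d}$. Consequently,
\[
\wh{F_1}(\zero)-F_1(\zero)\ge\eps e^{-2\eps d}\ge\zeta,
\qquad
F_0(\zero)-\wh{F_0}(\zero)=\zeta(\lambda^{d/4}-1)\ge\zeta.
\]
By~\eqref{margin}, $\wh{P_1}(\zero)>P_1(\zero)$ and $\wh{P_0}(\zero)<P_0(\zero)$. So a convex combination of $P_0$ and $P_1$ satisfies~\eqref{lp} with radius $r_2\le e^{5\eps}\LP(d)$.

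\smallskip
\emph{The sign uncertainty constants.} By Lemma~\ref{radii}, there is $f\in\Rad$ satisfying~\eqref{su} with $\sqrt d/9\le r\le\min\{2\sqrt d,e^\eps\A_s(d)\}$. Put $R_0:=R/3$, so that $R_0\ge r$ for $\lambda\ge36$. Let $t$ be equal to $f$ outside $B(R_0)$ and to zero on $B(R_0)$. Then $t\ge0$. The mass $m:=\int t$ is positive, since a nonzero eigenfunction of the Fourier transform cannot have compact support.

With $S$ from Lemma~\ref{dil}, define
\[
T:=St,\qquad F:=Sf-T-s\wh T=S(f-t)-s\wh T.
\]
By~\eqref{leak},
\begin{equation}\label{That}
|\wh T(\x)|\le(C_\eps\lambda^{-4})^d\,m\,\big(\sqrt d/|\x|\big)^{8d},\quad\x\ne\zero.
\end{equation}
In particular, $\wh T\in L_1(\R^d)$. Thus $F\in\Rad$ and $\wh F=sF$. Since $T(\zero)=0$ and $\wh T(\zero)=m$,
\begin{equation}\label{origin}
sF(\zero)=sf(\zero)-m\le-m.
\end{equation}

The function $S(f-t)$ is nonnegative for $|\x|\ge e^\eps r$ and vanishes for $|\x|\ge R$. The factor $(\sqrt d/|\x|)^{8d}$ in~\eqref{That} is at most $9^{8d}$ for $|\x|\ge\sqrt d/9$, and its integral over $|\x|\ge\sqrt d$ equals $\frac17\vol B(\sqrt d)\le e^{\pi d}$. Hence, for a suitable $C_\eps$ and $\eta:=(C_\eps\lambda^{-4})^dm$,
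\[
\tau_R(F)=\tau_R(\wh F)\le\eta\qquad\text{and}\qquad s\wh F(\x)=F(\x)\ge-\eta,\quad|\x|\ge e^\eps r.
\]

Let $P\in\G_N$ be given by Lemma~\ref{main} with radius $e^\eps r$, and put $P^*:=(P+s\wh P)/2$. Then $\wh{P^*}=sP^*$ and $P^*(\x)>0$ for $|\x|\ge e^\eps r$. By~\eqref{origin},
\[
sP^*(\zero)\le-m+\lambda^{3d}\eta=-m\big(1-(C_\eps/\lambda)^d\big)<0,
\]
provided that $\lambda>C_\eps$.

Finally, take $h\in\G_N$ from Lemma~\ref{dom} with $\mu=2\lambda^2$. It satisfies $\wh h=sh$, $sh(\zero)>0$, and $h(\x)>0$ for $|\x|\ge\sqrt d/9$. So for some $c>0$ the function $P^*+ch$ vanishes at the origin and satisfies~\eqref{su} with radius $e^\eps r\le e^{2\eps}\A_s(d)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}.]
Here $d$ is fixed, and constants may depend on $d$ and on the extremal function $f$. Let $r:=\LP(d)$ and $f(\zero)=\wh f(\zero)=1$. Let $\phi$ be the convolution square of a smooth nonnegative radial function with integral $1$. If the support of that function is small enough, then $\phi$ is supported in $B(r)$, $\phi(\zero)\ge2$, $\wh\phi\ge0$, and $\wh\phi\ge1/2$ on $B(2r)$.

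For $0<\eps<1/2$ and $j\in\{0,1\}$, put
\[
\zeta:=\frac\eps{2\phi(\zero)},\qquad F_j(\x):=jf(e^{-\eps}\x)+\zeta\phi(\x).
\]
Then $F_j(\x)\le0$ for $|\x|\ge e^\eps r$, $\wh{F_j}\ge0$ on $\R^d$, and $\wh{F_j}\ge\zeta/2$ on $B(2r)$. Moreover,
\[
\wh{F_1}(\zero)-F_1(\zero)\ge e^{\eps d}-1-\eps/2\ge\zeta,\qquad F_0(\zero)-\wh{F_0}(\zero)\ge\zeta.
\]

Fix $K>3d+1$. Since $f$ and $\phi$ are Schwartz functions, $\tau_R(F_j)$ and $\tau_R(\wh{F_j})$ are $O(\lambda^{-K})$ for $R=\sqrt{\lambda d}$, uniformly in $\eps$. Choose $\eps:=\lambda^{3d+1-K}$ and apply Lemma~\ref{main} to $-F_j$ with $s=-1$ and radius $e^\eps r$. The errors are $O(\lambda^{3d-K})$, which is less than $\zeta/2$ for large $\lambda$.

Exactly as in the proof of Theorem~\ref{thm1}, a convex combination of the two approximants, taken with the opposite sign, satisfies~\eqref{lp} with radius $e^\eps r$. Thus $\LP_N(d)-\LP(d)=O(\lambda^{3d+1-K})$ for $N\ge16\lambda^8d$. As $K$ can be arbitrarily large, the theorem follows.
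\end{proof}

\end{document}
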